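\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,tikz}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Coro}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Eg}[Th]{Example}
\newtheorem{Rmk}[Th]{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PP}{\operatorname{PP}}
\newcommand{\BP}{\operatorname{BP}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Cross}{\tikz[baseline=.5ex,scale=.45]{\draw[gray](0,0)rectangle(1,1);\draw[thick](.5,0)--(.5,1)(0,.5)--(1,.5);}}
\newcommand{\Bump}{\tikz[baseline=.5ex,scale=.45]{\draw[gray](0,0)rectangle(1,1);\draw[thick](.5,1)arc(0:-90:.5)(1,.5)arc(90:180:.5);}}

\begin{document}

\title{Pipe puzzles for elliptic Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

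\begin{abstract}
We give a Littlewood--Richardson rule for the equivariant elliptic classes of Schubert varieties in type A, keeping all equivariant and dynamical parameters. For permutations with separated descents, and in particular on every Grassmannian, the structure constants are cancellation-free sums over pipe puzzles of products of theta quotients. For arbitrary permutations we prove an elliptic Pieri rule, and deduce a formula whose terms are again such products but may cancel. In both formulas the nonequivariant limit can be taken term by term. The proofs combine the triple Schubert calculus method of Fan, Guo and Xiong with the dynamical Yang--Baxter equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The goal of this paper is a Littlewood--Richardson rule in the torus-equivariant \emph{elliptic} cohomology of type A flag varieties. Elliptic Schubert classes arise from the stable envelopes of Aganagic and Okounkov \cite{AO} and the weight functions of Rim\'anyi, Tarasov and Varchenko \cite{RTV}. Rim\'anyi and Weber \cite{RW}, and Kumar, Rim\'anyi and Weber \cite{KRW}, constructed them as characteristic classes of Schubert varieties. A class $E_w^\lambda$ depends on equivariant parameters $t=(t_1,\ldots,t_n)$, a parameter $h$, and a \emph{dynamical} vector $\lambda=(\lambda_1,\ldots,\lambda_n)$. Up to the shift $\rho=(h,2h,\ldots,nh)$, dynamical vectors add under multiplication. The problem is therefore to compute the coefficients in
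\begin{equation}\label{eq:problem}
E_u^\alpha\cdot E_v^\beta=\sum_w c_{u,v}^w(t)\,E_w^\lambda,\qquad \lambda=\alpha+\beta-\rho .
\end{equation}

Rim\'anyi \cite{Rim} wrote elliptic structure constants, in another normalization, as sums over torus fixed points. The terms of such a sum have poles along $t_i=t_j$. Lenart, Xiong and Zhong \cite{LXZ} found a Billey-type formula and a pipe dream model for the individual classes. To our knowledge, no puzzle or tableau rule for their products was known, even for Grassmannians. We obtain the following.

\begin{itemize}
\setlength{\itemsep}{1ex}
\item[(i)] \emph{Separated descents.} Suppose that the first factor comes from a variety of flags of subspaces of dimensions at most $k$, and the second from one with dimensions at least $k$. Theorem \ref{thm:sep} expresses $c_{u,v}^w(t)$ as a sum over tilings by two tiles. Earlier rules under this hypothesis are due to Huang \cite{Huang} in cohomology, and to Knutson and Zinn-Justin \cite{KZ3} and Fan, Guo and Xiong \cite{FGX} in equivariant K-theory.

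\item[(ii)] \emph{Grassmannians.} Every product on a Grassmannian falls under (i). This adds an elliptic level to the puzzle rules for equivariant cohomology \cite{KT}, equivariant K-theory \cite{PY,WZ} and motivic Segre classes \cite{KZ2}. See \cite{Gan} for a connective version of the last.

\item[(iii)] \emph{Positivity.} On an explicit region of real parameters, every nonzero term of the rule in (i) has sign $(-1)^{\ell(u)+\ell(v)+\ell(w)}$. The rule is thus cancellation-free, and it decides which coefficients vanish (Corollary \ref{cor:pos}).

\item[(iv)] \emph{Arbitrary permutations.} Theorem \ref{thm:pieri} is a Pieri rule for every elliptic Schubert class of the complete flag variety. Compare the Chevalley formulas for motivic Chern classes in \cite{MNS}. It leads to a formula for all $c_{u,v}^w(t)$, Theorem \ref{thm:all}. We do not claim that this formula is cancellation-free.

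\item[(v)] \emph{Poles.} For all $u,v,w$, the only possible poles of $c_{u,v}^w(t)$ are simple poles along $t_j-t_i\equiv h$ with $i<j$ (Corollary \ref{cor:poles}). Setting $t=0$ in each term of our formulas gives the nonequivariant structure constants.
\end{itemize}

The method is that of Fan, Guo and Xiong \cite{FGX}. One gives the first factor its own secondary variables $y$, as in the triple Schubert calculus of \cite{MS,KT}. The symmetric group then acts on $y$ and on $t$ separately. This produces two recurrences, which a lattice model satisfies by the Yang--Baxter equation. We also borrow their square grid and their reduction to a triangle at $y=t$. The use of integrability for such problems goes back to Zinn-Justin \cite{ZJ}, and later work on triple Schubert calculus includes \cite{GX,Sam}.

The $R$-matrix we need is the one of Jimbo, Miwa and Okado \cite{JMO} and Felder \cite{Fel}. The new issue is to accommodate three different dynamical vectors in one model. We do so by filling the empty edges of a pipe puzzle with $n$ further pipes, labeled by the entries of $\rho$. For separated descents, the entries of $\alpha$ and $\beta$ together are exactly those of $\rho$ and $\lambda$, and these four vectors label the four sides of the grid. For arbitrary permutations, the independence of the $y_i$ lets us multiply by one row of the grid at a time.

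Section \ref{sec:main} states the rules. Section \ref{sec:rec} derives the recurrences, and Section \ref{sec:lat} shows that the lattice model obeys them. The proofs are completed in Section \ref{sec:proof}, and Section \ref{sec:app} draws the consequences. The relations of the $R$-matrix are checked in Appendix \ref{sec:ybe}.

\section{Main results}\label{sec:main}

Let $[z]$ be the odd Jacobi theta function of the lattice $\mathbb Z+\mathbb Z\tau$, scaled so that $[z]=z+O(z^3)$. With $\ii=\sqrt{-1}$, it satisfies $[z+1]=-[z]$ and $[z+\tau]=-e^{-\pi\ii(\tau+2z)}[z]$. Our scalars are meromorphic functions of all the parameters, and $h$ is an indeterminate. Put
\[
\chi(d)=\frac{[d-h]}{[d]},\qquad B(z,d)=\frac{[h][z+d]}{[z+h][d]},\qquad C(z,d)=\frac{[z]}{[z+h]}\,\chi(d).
\]
Note that $B(z,h)=1$ and $C(z,h)=0$.

A subset $D\subseteq\{1,\ldots,n-1\}$ cuts $\{1,\ldots,n\}$ into intervals, called blocks. A vector $\lambda$ has \emph{type $D$} if
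\begin{itemize}
\item $\lambda_{a+1}=\lambda_a+h$ for $a\notin D$, and
\item $[\lambda_a-\lambda_b+mh]\ne0$ for all $m\in\mathbb Z$ when $a,b$ lie in different blocks.
\end{itemize}
The entries in one block form a \emph{string}. We call $\lambda$ \emph{generic} if the first entries of its strings are independent indeterminates. Dynamical vectors never involve the variables $x$, $y$ or $t$.

Let $S_n^D$ be the set of permutations whose descents all lie in $D$. We write
\[
w\lambda=(\lambda_{w^{-1}(1)},\ldots,\lambda_{w^{-1}(n)}),\qquad t_\sigma=(t_{\sigma(1)},\ldots,t_{\sigma(n)}).
\]
For any sequence $c$, let $\Delta_i(c)=c_{i+1}-c_i$, and let $s_ic$ be $c$ with its entries in positions $i,i+1$ swapped.

We describe a class on the variety of flags in $\mathbb C^n$ with dimensions in $D$ by its restrictions to the torus fixed points. Thus let $H_D$ be the ring of tuples $F=(F|_\sigma)_{\sigma\in S_n}$ of scalars with $F|_{\sigma s_a}=F|_\sigma$ for $a\notin D$, under pointwise operations. A function $f(x)$ of $x=(x_1,\ldots,x_n)$ gives the tuple $f|_\sigma=f(t_\sigma)$. The left action of $s_i$ on tuples is
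\[
(s_iF)|_\sigma=(F|_{s_i\sigma})_{t_i\leftrightarrow t_{i+1}}.
\]

For $\lambda$ of type $D$, the \emph{elliptic Schubert classes} $E_w^\lambda$, $w\in S_n^D$, are the tuples with $E_w^\lambda|_{\id}=\delta_{w,\id}$ and
\begin{equation}\label{eq:def}
s_iE_w^\lambda=B(z,d)\,E_w^\lambda+C(z,d)\,E_{s_iw}^\lambda,\qquad z=t_{i+1}-t_i,\quad d=\Delta_i(w\lambda).
\end{equation}
If $s_iw\notin S_n^D$, then $d=h$ and the last term is omitted. The classes are unique, since \eqref{eq:def} gives their values at $s_i\sigma$ from those at $\sigma$. Proposition \ref{prop:exist} shows that they exist and form a basis of $H_D$.

\begin{Rmk}
Here is the comparison with \cite{RW}, which is not needed in the proofs. Put $\varphi(z,d)=[z+d]/([z][d])$. In additive notation, the local classes of Rim\'anyi and Weber satisfy $\mathsf E_\sigma(X_{\id})=\delta_{\sigma,\id}$ and, for $s_i\omega>\omega$,
\begin{align*}
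\mathsf E_\sigma(X_{s_i\omega})={}&\varphi\big(z_{i+1}-z_i,\Delta_i(\omega\lambda)\big)\,\mathsf E_\sigma(X_\omega)\\
&+\varphi(z_i-z_{i+1},h)\,\mathsf E_{s_i\sigma}(X_\omega)_{z_i\leftrightarrow z_{i+1}}.
\end{align*}
Set $z_j=t_{n+1-j}$, and let $w_0$ be the longest permutation. Descending induction on $w$, starting from \eqref{eq:diag} below, gives
\[
E_w^\lambda|_\sigma=\prod_{a<b,\ w(a)>w(b)}\varphi(\lambda_b-\lambda_a,h)\cdot
\frac{\mathsf E_{w_0\sigma}(X_{w_0w})}{\prod_{a<b}\varphi(t_{\sigma(b)}-t_{\sigma(a)},h)}
\]
on the complete flag variety. So, up to an explicit constant, $E_w^\lambda$ is the elliptic class of an opposite Schubert variety divided by that of the ambient space. This is the Segre normalization, which is also used for the puzzle rules of \cite{KZ2}. The classes of type $D$ are obtained by specializing $\lambda$.
\end{Rmk}

\subsection{Statement for separated descents}\label{ssec:sep}

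Fix $1\le k\le n$ and $D$ with $k\in D\cup\{n\}$. Let $\lambda$ be generic of type $D$, and put
\[
\alpha=(\lambda_1,\ldots,\lambda_k,(k+1)h,\ldots,nh),\qquad \beta=(h,\ldots,kh,\lambda_{k+1},\ldots,\lambda_n).
\]
Then $\lambda=\alpha+\beta-\rho$. The vectors $\alpha$ and $\beta$ have types
\[
D'=\{a\in D\colon a\le k\},\qquad D''=\{a\in D\colon a\ge k\}.
\]
The classes depend only on differences of dynamical parameters. Hence this choice covers two independent generic vectors of types $D'$ and $D''$. The Grassmannian is the case $D=D'=D''=\{k\}$.

Let $u\in S_n^{D'}$, $v\in S_n^{D''}$ and $w\in S_n^D$. Label the sides of an $n\times n$ grid as follows, reading from left to right and from top to bottom:
\[
\text{top: } v\beta,\qquad \text{right: } u\alpha,\qquad \text{left: }\rho,\qquad \text{bottom: } w\lambda.
\]
Fill each square with a \emph{cross} \Cross\ or a \emph{bump} \Bump. This creates $2n$ pipes, which start on the top and right sides and travel south and west. The filling is an \emph{elliptic pipe puzzle} if
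\begin{enumerate}
\item the two ends of each pipe have the same label, and
\item two pipes with labels in the same string never cross.
\end{enumerate}
Here the strings are those of $\lambda$ together with the single string $\rho$. Let $\PP(u,v,w)$ be the set of these puzzles.

For the square in row $i$ and column $j$, put $z=t_j-y_i-h$, and let $d$ be its east label minus its north label. Its weight is
\begin{equation}\label{eq:weights}
\Cross\ \colon\ \ \chi(d),\qquad\qquad \Bump\ \colon\ \ \frac{[h]}{[d]}\cdot\frac{[z+d]}{[z]}.
\end{equation}
Let $\wt(\pi)$ be the product of the weights of the squares of $\pi$, and define
\begin{gather}
Z_{u,v}^w(t,y)=\sum_{\pi\in\PP(u,v,w)}\wt(\pi),\notag\\
\kappa=(-1)^k\prod_{i\le j}\chi(\alpha_i-\beta_j)\prod_{i>j}\chi(ih-\lambda_j),\label{eq:kappa}\\
\EE_u(x,y)=\kappa^{-1}Z_{u,\id}^{\id}(x,y).\notag
\end{gather}

\begin{Th}\label{thm:sep}
Let $u\in S_n^{D'}$ and $v\in S_n^{D''}$. Then $\EE_u(t_\sigma,t)=E_u^\alpha|_\sigma$ for all $\sigma\in S_n$, and
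\begin{equation}\label{eq:triple}
\EE_u(x,y)\cdot E_v^\beta=\sum_{w\in S_n^D}\kappa^{-1}Z_{u,v}^w(t,y)\,E_w^\lambda .
\end{equation}
Consequently, the coefficients in \eqref{eq:problem} are
\[
c_{u,v}^w(t)=\kappa^{-1}\sum_{\pi\in\PP(u,v,w)}\wt(\pi)\big|_{y=t}.
\]
\end{Th}

\begin{Rmk}
The functions $\EE_u$ play the role of double Schubert polynomials. Representatives of a similar kind appear in \cite{RTV,LXZ}. The weight of any square depends on $z$ only through the factor
\begin{equation}\label{eq:zfactor}
[z+(\text{south label})-(\text{north label})]\,/\,[z].
\end{equation}
Multiplying down column $a$, we see that $x_a\mapsto x_a+\tau$ multiplies $\EE_u$ by $e^{-2\pi\ii(\alpha_a-ah)}$. Thus $\alpha-\rho$ records the line bundle of which $\EE_u$ is a section. This is the reason for the relation $\lambda-\rho=(\alpha-\rho)+(\beta-\rho)$ in \eqref{eq:problem}.
\end{Rmk}

\begin{Eg}
Let $n=2$, $k=1$, $u=v=\id$ and $w=s_1$. The only puzzle is
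\[
\begin{array}{cccc}
&h&\lambda_2&\\
h&\Bump&\Bump&\lambda_1\\
2h&\Cross&\Cross&2h\\
&\lambda_2&\lambda_1&
\end{array}
\]
Put $a=\alpha_2-\alpha_1$, $b=\beta_2-\beta_1$ and $z=t_1-t_2$. At $y=t$ the weights, row by row, are
\[
-\chi(b),\qquad -\frac{[h][z+a+b]}{[z+h][a+b-h]},\qquad \chi(h-b),\qquad \chi(a).
\]
Since $\kappa=-\chi(h-a-b)\chi(h-b)$, we get
\[
c_{\id,\id}^{s_1}(t)=-\frac{[h][z+a+b]}{[z+h][a+b]}\,\chi(a)\chi(b).
\]
At the fixed point $s_1$, equation \eqref{eq:problem} becomes the three-term theta identity
\[
B(z,a)B(z,b)=B(z,a+b-h)+c_{\id,\id}^{s_1}(t)\,C(z,h-a-b).
\]
\end{Eg}

\subsection{Statement for arbitrary permutations}

In this subsection $D=\{1,\ldots,n-1\}$. Let $\gamma,\gamma'$ be vectors of this type. For $w\in S_n$, choose a reduced word $w=s_{i_\ell}\cdots s_{i_1}$ and put $w_r=s_{i_r}\cdots s_{i_1}$. A \emph{subword ending at $v$} is a sequence
\[
\id=\nu_0,\ \nu_1,\ \ldots,\ \nu_\ell=v,\qquad \nu_r\in\{\nu_{r-1},\ s_{i_r}\nu_{r-1}\}.
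\]
With $d=\Delta_{i_r}(w_{r-1}\gamma')$ and $e=\Delta_{i_r}(\nu_{r-1}\gamma)$, its $r$th step has weight
\begin{equation}\label{eq:steps}
\frac{[h][d-e]}{[d+h][e]}\quad\text{if }\nu_r=\nu_{r-1},\qquad\qquad
\frac{[d][e+h]}{[d+h][e]}\quad\text{otherwise}.
\end{equation}
Let $K_v^w(\gamma,\gamma')$ be the sum, over all subwords ending at $v$, of the product of the step weights.

\begin{Th}[Pieri rule]\label{thm:pieri}
For $v\in S_n$ and a variable $\eta$,
\begin{multline*}
\prod_{a=1}^n[x_a-\eta+\gamma'_a-\gamma_a]\cdot E_v^\gamma\\
=\sum_{w\in S_n}K_v^w(\gamma,\gamma')\prod_{j=1}^n\big[t_j-\eta+(w\gamma')_j-(v\gamma)_j\big]\cdot E_w^{\gamma'}.
\end{multline*}
In particular, $K_v^w$ does not depend on the chosen reduced word.
\end{Th}

Now let the $2n$ entries of $\alpha$ and $\beta$ be independent indeterminates. Apply Section \ref{ssec:sep} with $k=n$ and with $\alpha$ in place of $\lambda$. Write $\kappa_\alpha$ for the resulting constant \eqref{eq:kappa}, and $\BP(u)$ for the resulting set $\PP(u,\id,\id)$. Its puzzles have $\rho$ on the top and left, $u\alpha$ on the right, and $\alpha$ on the bottom.

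For $\pi\in\BP(u)$, let $g(\pi)$ be the product of $\chi(d)$ over its crosses and $[h]/[d]$ over its bumps. Let $r^i$ be the sequence of south labels in row $i$, with $r^0=\rho$, and put
\[
\gamma^i=\beta-\rho+r^i\qquad(0\le i\le n).
\]
Thus $\gamma^0=\beta$ and $\gamma^n=\alpha+\beta-\rho$.

\begin{Th}\label{thm:all}
For all $u,v,w\in S_n$,
\begin{multline*}
c_{u,v}^w(t)=\kappa_\alpha^{-1}\sum_{\pi\in\BP(u)}g(\pi)\sum_{v=v_0\le\cdots\le v_n=w}\ \prod_{i=1}^nK_{v_{i-1}}^{v_i}(\gamma^{i-1},\gamma^i)\\
\times\prod_{i,j=1}^n\frac{\big[t_j-t_i-h+(v_i\gamma^i)_j-(v_{i-1}\gamma^{i-1})_j\big]}{[t_j-t_i-h]},
\end{multline*}
where the inner sum runs over weakly increasing sequences in the Bruhat order.
\end{Th}

\section{Recurrence relations}\label{sec:rec}

Take a vector of some type, of any length, and call its entries labels. A \emph{word} is an arrangement of all the labels. It is \emph{ordered} if every string appears in its original order. Words $c$ index a basis $|c\rangle$ of a vector space, with dual basis $\langle c|$. Define
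\begin{equation}\label{eq:R}
R_i(z)|c\rangle=B\big(z,\Delta_i(c)\big)\,|c\rangle+C\big(z,\Delta_i(c)\big)\,|s_ic\rangle .
\end{equation}
This is the elliptic $R$-matrix of \cite{JMO,Fel}, written in the manner of Young's seminormal form. Its relations are known, and we verify them for our conventions in Appendix \ref{sec:ybe}.

\begin{Lemma}\label{lem:ybe}
The operators $R_i(z)$ and $R_j(z')$ commute if $|i-j|>1$. Moreover $R_i(-z)R_i(z)=1$, and
\[
R_i(z)R_{i+1}(z+z')R_i(z')=R_{i+1}(z')R_i(z+z')R_{i+1}(z).
\]
\end{Lemma}

Let $p$ be a sequence of independent variables and $p'$ a rearrangement of it. Go from $p$ to $p'$ by adjacent swaps. To a swap at positions $i,i+1$ with current entries $a,b$, attach $R_i(a-b)$. Let $R(p',p)$ be the composite. By Lemma \ref{lem:ybe} it does not depend on the swaps chosen, so
\begin{equation}\label{eq:groupoid}
R(p'',p')R(p',p)=R(p'',p),\qquad R(p,s_ip)=R_i(p_{i+1}-p_i).
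\end{equation}

Let $c$ be ordered. If $c_i,c_{i+1}$ lie in one string, then $\Delta_i(c)=h$, so $R_i(z)$ fixes $|c\rangle$, and $s_ic$ is not ordered. Otherwise $s_ic$ is ordered. This proves two facts.
\begin{itemize}
\item[(R1)] The span of the ordered words is stable under every $R_i(z)$.
\item[(R2)] If $c$ is ordered and $\Delta_i(c)=h$, then $\langle c|R_i(z)=\langle c|$ on this span.
\end{itemize}
For $\lambda$ of type $D$, the ordered words are the $w\lambda$ with $w\in S_n^D$. We denote their span by $V_\lambda$.

The next formula is an operator form of the Billey-type formula in \cite{LXZ}.

\begin{Prop}\label{prop:exist}
The classes $E_w^\lambda$, $w\in S_n^D$, exist and form a basis of $H_D$. They are given by
\begin{equation}\label{eq:billey}
E_w^\lambda|_\sigma=\langle\lambda|R(t_\sigma,t)|w\lambda\rangle .
\end{equation}
\end{Prop}

\begin{proof}
Define the tuples by \eqref{eq:billey}. Their values at $\id$ are correct. Since $(s_it)_{s_i\sigma}=t_\sigma$, we have
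\[
(s_iE_w^\lambda)|_\sigma=\langle\lambda|R(t_\sigma,s_it)|w\lambda\rangle=\langle\lambda|R(t_\sigma,t)R_i(t_{i+1}-t_i)|w\lambda\rangle,
\]
which is \eqref{eq:def}. The tuples lie in $H_D$ by (R1) and (R2).

Compute $R(t_\sigma,t)$ with $\ell(\sigma)$ swaps. Each term of its expansion applies a subsequence of these swaps to the word. At least $\ell(w)$ swaps are needed to turn $w\lambda$ into $\lambda$, and the full sequence does so only if $\sigma=w$. Hence $E_w^\lambda|_\sigma=0$ if $\ell(\sigma)\le\ell(w)$ and $\sigma\ne w$, while
\begin{equation}\label{eq:diag}
E_w^\lambda|_w=\prod_{a<b,\ w(a)>w(b)}C(t_{w(b)}-t_{w(a)},\lambda_a-\lambda_b)\ne0 .
\end{equation}
So the matrix $(E_w^\lambda|_\sigma)_{w,\sigma\in S_n^D}$ is triangular and invertible.
\end{proof}

We come to the recurrence in $t$. It applies to a factor that does not involve $t$, which is why the first factor needs its own secondary variables.

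\begin{Prop}\label{prop:t}
Let $\beta,\lambda$ have types $D'',D$, and let $f(x)$ not involve $t$. Let $M(t)\colon V_\beta\to V_\lambda$ be a linear map, with entries $M_v^w(t)=\langle w\lambda|M(t)|v\beta\rangle$. Then
\begin{equation}\label{eq:fE}
f\cdot E_v^\beta=\sum_{w\in S_n^D}M_v^w(t)\,E_w^\lambda\qquad\text{for all }v\in S_n^{D''}
\end{equation}
if and only if
\begin{gather}
M(t)\,R_i(t_{i+1}-t_i)=R_i(t_{i+1}-t_i)\,M(s_it)\qquad(1\le i<n),\label{eq:rec}\\
M_v^{\id}(t)=\delta_{v,\id}\,f(t).\label{eq:init}
\end{gather}
\end{Prop}

\begin{proof}
By \eqref{eq:billey}, condition \eqref{eq:fE} says that on $V_\beta$, for every $\sigma$,
\begin{equation}\label{eq:fE2}
\langle\lambda|R(t_\sigma,t)M(t)=f(t_\sigma)\,\langle\beta|R(t_\sigma,t).
\end{equation}
Assume \eqref{eq:rec} and \eqref{eq:init}. Iterating the first gives $R(t_\sigma,t)M(t)=M(t_\sigma)R(t_\sigma,t)$. The second gives $\langle\lambda|M(t_\sigma)=f(t_\sigma)\langle\beta|$. Together they yield \eqref{eq:fE2}.

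Conversely, assume \eqref{eq:fE2}. The case $\sigma=\id$ is \eqref{eq:init}. Use \eqref{eq:fE2} first with $(s_it,s_i\sigma)$ in place of $(t,\sigma)$, and then as it stands. We obtain
\begin{align*}
\langle\lambda|R(t_\sigma,t)R(t,s_it)M(s_it)&=f(t_\sigma)\,\langle\beta|R(t_\sigma,t)R(t,s_it)\\
&=\langle\lambda|R(t_\sigma,t)M(t)R(t,s_it).
\end{align*}
The functionals $\langle\lambda|R(t_\sigma,t)$ span the dual of $V_\lambda$ by Proposition \ref{prop:exist}. So \eqref{eq:rec} follows.
\end{proof}

The recurrence in $y$ identifies representatives of the classes.

\begin{Prop}\label{prop:y}
Let $\alpha$ have type $D'$. Let $W(x,y)$ be a linear functional on $V_\alpha$ that can be specialized at every $x=y_\sigma$. Suppose that
\[
W(x,s_iy)=W(x,y)\,R_i(y_{i+1}-y_i)\quad(1\le i<n),\qquad W(y,y)=\langle\alpha|.
\]
Then $W(t_\sigma,t)|u\alpha\rangle=E_u^\alpha|_\sigma$ for all $u\in S_n^{D'}$ and $\sigma\in S_n$.
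\end{Prop}

\begin{proof}
Iteration gives $W(x,t)=W(x,t_\sigma)R(t_\sigma,t)$. Put $x=t_\sigma$ and use \eqref{eq:billey}.
\end{proof}

\section{An integrable lattice model}\label{sec:lat}

We use the setting of Section \ref{ssec:sep}. The labels are now the $2n$ entries of $\rho$ and $\lambda$. The word $(v\beta,u\alpha)$ is ordered. Indeed, each string of $\lambda$ lies in one half of it, the labels $h,\ldots,kh$ appear in order in the first half, and $(k+1)h,\ldots,nh$ appear in order in the second.

\subsection{The partition function}

Put $y^+=(y_1+h,\ldots,y_n+h)$ and
\begin{equation}\label{eq:ZZ}
\ZZ(t,y)=\prod_{i,j=1}^n\frac{[t_j-y_i]}{[t_j-y_i-h]}\cdot R\big((y^+,t),(t,y^+)\big).
\end{equation}

\begin{Prop}\label{prop:part}
We have $Z_{u,v}^w(t,y)=\langle\rho,w\lambda|\,\ZZ(t,y)\,|v\beta,u\alpha\rangle$. In a puzzle, a square containing two pipes from one string has $d=h$.
\end{Prop}

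\begin{proof}
Consider paths of east and south steps from the northwest corner of the grid to the southeast corner. Move such a path from the top and right sides to the left and bottom sides, one square at a time. Attach the parameter $t_j$ to horizontal edges in column $j$, and $y_i+h$ to vertical edges in row $i$.

The parameters along the path change from $(t,y^+)$ to $(y^+,t)$. Passing the square $(i,j)$ swaps the adjacent parameters $t_j$ and $y_i+h$, say in positions $m,m+1$. With $z=t_j-y_i-h$, this square contributes to \eqref{eq:ZZ} the factor
\[
\frac{[z+h]}{[z]}R_m(z)\colon\ |c\rangle\longmapsto\frac{[h][z+d]}{[d][z]}\,|c\rangle+\chi(d)\,|s_mc\rangle,\qquad d=\Delta_m(c).
\]
Along the path, the north and east labels of the square are replaced by its west and south labels. A bump leaves the word unchanged, and a cross swaps the two letters. So the two terms above are the two tiles, with the weights \eqref{eq:weights}. The matrix entry is therefore the sum over all fillings that satisfy condition (1).

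The word stays ordered until two pipes from one string cross. While it is ordered, adjacent letters from one string have $d=h$. This proves the second assertion. It also shows that the first crossing violating (2) has weight $\chi(h)=0$, so only puzzles contribute.
\end{proof}

\subsection{Exchanging columns and rows}

\begin{Th}\label{thm:exch}
For $1\le i<n$,
\begin{align}
\ZZ(t,y)\,R_i(t_{i+1}-t_i)&=R_{n+i}(t_{i+1}-t_i)\,\ZZ(s_it,y),\label{eq:col}\\
\ZZ(t,y)\,R_{n+i}(y_{i+1}-y_i)&=R_i(y_{i+1}-y_i)\,\ZZ(t,s_iy).\label{eq:row}
\end{align}
\end{Th}

\begin{proof}
The scalar in \eqref{eq:ZZ} is symmetric in $t$ and symmetric in $y$. After removing it, \eqref{eq:groupoid} shows that both sides of \eqref{eq:col} equal $R((y^+,t),(s_it,y^+))$. Likewise, both sides of \eqref{eq:row} equal $R((y^+,t),(t,s_iy^+))$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Initial conditions}

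\begin{Lemma}\label{lem:v}
If $\pi\in\PP(u,v,\id)$, then $v=\id$, and the columns $k+1,\ldots,n$ of $\pi$ consist of crosses.
\end{Lemma}

\begin{proof}
For $a>k$, the pipe $\lambda_a$ starts in column $v(a)$ and ends in column $a$. It never moves east, so $v(a)\ge a$. Taking $a=n,n-1,\ldots,k+1$ in turn gives $v(a)=a$, and these pipes run straight down. Since $v$ increases on $\{1,\ldots,k\}$, it is the identity.
\end{proof}

Call a puzzle \emph{triangular} if no diagonal square contains two pipes from the string $\rho$. At $y=t$ a diagonal square has $z=-h$. Its weight is then $\chi(d)$ for a cross and $-\chi(d)$ for a bump. By Proposition \ref{prop:part}, only triangular puzzles contribute to $Z_{u,v}^w(t,t)$. The next argument follows \cite[Section 6.1]{FGX}.

\begin{Lemma}\label{lem:freeze}
In a triangular puzzle, every square $(i,j)$ with $i>j$ is a cross, with horizontal label $ih$ and vertical label $(w\lambda)_j$. The square $(j,j)$ has west label $jh$ and south label $(w\lambda)_j$.
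\end{Lemma}

\begin{proof}
Assume this for the columns before column $j$. Then the square $(i,j)$ has west label $ih$ for all $i\ge j$. Since the puzzle is triangular, the pipe leaving $(j,j)$ to the south is not in the string $\rho$. It cannot turn west in any lower row. So it runs straight to the bottom, where its label is $(w\lambda)_j$.
\end{proof}

\begin{Lemma}\label{lem:u}
We have $Z_{u,\id}^{\id}(t,t)=\kappa\,\delta_{u,\id}$.
\end{Lemma}

\begin{proof}
Let $\pi\in\PP(u,\id,\id)$ be triangular. For $a\le k$, the pipe $\lambda_a$ starts in row $u(a)$, and it passes through $(a,a)$ by Lemma \ref{lem:freeze}. It never moves north, so $u(a)\le a$. Hence $u(a)=a$ for $a\le k$. Since $u$ increases on $\{k+1,\ldots,n\}$, we get $u=\id$.

For $a\le k$, the pipe $\lambda_a$ now runs straight along row $a$ and turns at $(a,a)$. Together with Lemmas \ref{lem:v} and \ref{lem:freeze}, this forces bumps at $(1,1),\ldots,(k,k)$ and crosses everywhere else.

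In this filling, the east and north labels of $(i,j)$ are $\alpha_i,\beta_j$ if $i\le j$, and $ih,\lambda_j$ if $i>j$. They always lie in different strings, so the filling is a triangular puzzle. Its weight at $y=t$ is \eqref{eq:kappa}.
\end{proof}

\subsection{Separated descents}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Fix $u$, and let $M(t)\colon V_\beta\to V_\lambda$ have entries $\kappa^{-1}Z_{u,v}^w(t,y)$. In \eqref{eq:col}, the operator $R_i$ acts only on the top word, and $R_{n+i}$ acts only on the bottom word. By Proposition \ref{prop:part} and (R1), the matrix entries of \eqref{eq:col} between $\langle\rho,w\lambda|$ and $|v\beta,u\alpha\rangle$ give \eqref{eq:rec}. Lemma \ref{lem:v} gives \eqref{eq:init} with $f(x)=\EE_u(x,y)$. Proposition \ref{prop:t} now proves \eqref{eq:triple}.

Next define a functional on $V_\alpha$ by $W(x,y)|u\alpha\rangle=\EE_u(x,y)$. Its poles in $x,y$ lie on $[x_j-y_i-h]=0$, so it can be specialized at $x=y_\sigma$. Take the matrix entries of \eqref{eq:row}, with $x$ in place of $t$, between $\langle\rho,\lambda|$ and $|\beta,u\alpha\rangle$. The factor $R_i$ on the right side disappears, by (R1) and (R2). What remains is
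\[
W(x,y)\,R_i(y_{i+1}-y_i)=W(x,s_iy).
\]
Lemma \ref{lem:u} says that $W(y,y)=\langle\alpha|$. So $\EE_u(t_\sigma,t)=E_u^\alpha|_\sigma$ by Proposition \ref{prop:y}. The last assertion follows by setting $y=t$ in \eqref{eq:triple}.
\end{proof}

\subsection{The Pieri rule}

\begin{proof}[Proof of Theorem \ref{thm:pieri}]
Let $M_v^w(t)$ be the coefficient of $E_w^{\gamma'}$ in the left side, and put
\[
\Phi_v^w(t)=\prod_{j=1}^n\big[t_j-\eta+(w\gamma')_j-(v\gamma)_j\big].
\]
By Proposition \ref{prop:t}, the map $M$ satisfies \eqref{eq:rec} and \eqref{eq:init}. In particular $M_v^{\id}=\delta_{v,\id}\Phi_v^{\id}$.

Suppose that, for some $w$ and all $v$, we have $M_v^w=A_v^w\Phi_v^w$ with $A_v^w$ independent of $t$. Fix $i$ and $v$, and put
\[
z=t_i-t_{i+1},\qquad d=\Delta_i(w\gamma'),\qquad e=\Delta_i(v\gamma).
\]
Take the $(w,v)$ entry of \eqref{eq:rec} and exchange $t_i$ with $t_{i+1}$. The result is
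\begin{multline}\label{eq:entry}
C(z,-d)\,M_v^{s_iw}(t)=B(z,e)\,M_v^w(s_it)-B(z,d)\,M_v^w(t)\\
+C(z,e)\,M_{s_iv}^w(s_it).
\end{multline}
Let $p=t_i-\eta+(w\gamma')_i-(v\gamma)_i$ and $q=p-z$. Let $P$ be the product of the factors of $\Phi_v^w(t)$ with $j\ne i,i+1$. Then
\begin{gather*}
\Phi_v^w(t)=P\,[p][q+d-e],\qquad \Phi_v^w(s_it)=P\,[q][p+d-e],\\
\Phi_v^{s_iw}(t)=\Phi_{s_iv}^w(s_it)=P\,[p+d][q-e].
\end{gather*}
The three-term identity \eqref{eq:three}, with $(a,b,r,s)=(-q,p,e,d)$, reads
\[
[z+e][d][q][p+d-e]-[z+d][e][p][q+d-e]=[z][d-e][p+d][q-e].
\]
Therefore
\[
B(z,e)\,\Phi_v^w(s_it)-B(z,d)\,\Phi_v^w(t)=\frac{[z]}{[z+h]}\cdot\frac{[h][d-e]}{[d][e]}\,\Phi_v^{s_iw}(t).
\]
Divide \eqref{eq:entry} by $C(z,-d)=[z][d+h]/([z+h][d])$. We find $M_v^{s_iw}=A_v^{s_iw}\Phi_v^{s_iw}$, where
\[
A_v^{s_iw}=\frac{[h][d-e]}{[d+h][e]}\,A_v^w+\frac{[d][e'+h]}{[d+h][e']}\,A_{s_iv}^w,\qquad e'=-e=\Delta_i(s_iv\gamma).
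\]
This is again independent of $t$. Its two coefficients are the step weights \eqref{eq:steps}, for staying at $v$ and for moving from $s_iv$ to $v$. Starting from $A_v^{\id}=\delta_{v,\id}$ and following the reduced word of $w$ gives $A_v^w=K_v^w$.
\end{proof}

\subsection{Arbitrary permutations}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Theorem \ref{thm:sep} with $k=n$, and by \eqref{eq:zfactor}, the class $E_u^\alpha$ is the specialization at $y=t$ of
\[
\EE_u(x,y)=\kappa_\alpha^{-1}\sum_{\pi\in\BP(u)}g(\pi)\prod_{i=1}^n\prod_{a=1}^n\frac{[x_a-y_i-h+\gamma^i_a-\gamma^{i-1}_a]}{[x_a-y_i-h]}.
\]
The denominator is symmetric in $x$. As a tuple it is therefore the scalar $\prod_{i,j}[t_j-y_i-h]$. Every $\gamma^i$ has type $\{1,\ldots,n-1\}$, because the entries of $\beta$ are independent of each other and of $r^i$.

Multiply $E_v^\beta$ by the numerators for $i=1,\ldots,n$ in turn. At the $i$th stage use Theorem \ref{thm:pieri} with $(\gamma,\gamma',\eta)=(\gamma^{i-1},\gamma^i,y_i+h)$. This expands $\EE_u(x,y)E_v^\beta$ in the classes with dynamical vector $\gamma^n=\alpha+\beta-\rho$.

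A subword of a reduced word for $v_i$ can end at $v_{i-1}$ only if $v_{i-1}\le v_i$. Setting $y=t$ gives the stated formula.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Positivity and nonvanishing}

We use the setting of Section \ref{ssec:sep}. The following is an elliptic counterpart of the positivity of the puzzle rules in \cite{KZ2}.

\begin{Coro}\label{cor:pos}
Let $\tau\in\ii\mathbb R_{>0}$ and $h>0$. Let the $2n$ labels be real numbers in an interval of length less than $1/2$, with labels from different strings more than $h$ apart. Let $t_1<\cdots<t_n<t_1+h$. Then every triangular puzzle $\pi\in\PP(u,v,w)$ satisfies
\[
(-1)^{\ell(u)+\ell(v)+\ell(w)}\,\kappa^{-1}\wt(\pi)\big|_{y=t}>0 .
\]
In particular, the meromorphic function $c_{u,v}^w$ is nonzero if and only if $\PP(u,v,w)$ contains a triangular puzzle.
\end{Coro}

\begin{proof}
For real $z$ with $|z|<1$, the number $[z]$ is real and has the sign of $z$. All arguments below lie in this range.

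A cross has $|d|>h$, so its weight is positive. By Lemma \ref{lem:freeze}, a bump lies in a square with $i\le j$, where $-h\le z<0$. If its pipes are from different strings, then $z+d$ and $d$ have the same sign. If they are from one string, then $d=h$, and $i<j$ by Lemma \ref{lem:freeze}, so $z+d=t_j-t_i>0$. In both cases the weight of the bump is negative.

The number of crosses has the parity of the permutation that turns $(v\beta,u\alpha)$ into $(\rho,w\lambda)$. The puzzle in Lemma \ref{lem:u} has $k$ bumps. Comparing with it, we get
\begin{equation}\label{eq:parity}
\#\{\text{bumps of }\pi\}\equiv k+\ell(u)+\ell(v)+\ell(w)\pmod 2 .
\end{equation}
Finally, $\kappa$ has sign $(-1)^k$.
\end{proof}

\subsection{Poles and the nonequivariant limit}

\begin{Coro}\label{cor:poles}
In the setting of Theorem \ref{thm:sep} or Theorem \ref{thm:all}, the product $\prod_{i<j}[t_j-t_i-h]\cdot c_{u,v}^w(t)$ is an entire function of $t$.
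\end{Coro}

\begin{proof}
Both theorems show that $c_{u,v}^w$ has at most simple poles, all lying on the divisors $[t_j-t_i-h]=0$ with $i\ne j$. It remains to exclude $i>j$.

By triangularity, $c_{u,v}^w$ is a polynomial in the restrictions \eqref{eq:billey} and the inverses of the products \eqref{eq:diag}. A shortest sequence of swaps from $t$ to $t_\sigma$ uses only arguments $t_i-t_j$ with $i<j$. So the restrictions have poles only on $[t_j-t_i-h]=0$ with $i<j$. The inverses of \eqref{eq:diag} have poles only on $[t_i-t_j]=0$.
\end{proof}

In particular, the nonequivariant constants $c_{u,v}^w(0)$ exist. For separated descents they take a simple form.

\begin{Coro}
In the setting of Theorem \ref{thm:sep},
\[
c_{u,v}^w(0)=(-1)^{\ell(u)+\ell(v)+\ell(w)}\prod_{a=1}^n\frac{[\lambda_a-w(a)h]}{[\lambda_a-ah]}\ \sum_\pi\ \prod_{i\le j}\frac{\chi(d_{ij})}{\chi(\alpha_i-\beta_j)}.
\]
The sum runs over the $\pi\in\PP(u,v,w)$ in which no square contains two pipes from one string, and $d_{ij}$ is the value of $d$ in the square $(i,j)$.
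\end{Coro}

\begin{proof}
At $y=t=0$, a cross has weight $\chi(d)$ and a bump has weight $-\chi(d)$. So only the stated puzzles survive, and they are triangular. The sign comes from \eqref{eq:parity}. By Lemma \ref{lem:freeze}, the squares below the diagonal in column $w(a)$ contribute
\[
\prod_{i>w(a)}\chi(ih-\lambda_a)=\frac{[\lambda_a-w(a)h]}{[\lambda_a-nh]}.
\]
The corresponding factor of $\kappa$ is the same product with $a$ in place of $w(a)$.
\end{proof}

\subsection{Motivic Segre classes}

As $\tau\to\ii\infty$, the function $[z]$ tends to $\sin(\pi z)/\pi$. Write $\zeta=e^{2\pi\ii z}$ and $q^2=e^{2\pi\ii h}$. If $e^{2\pi\ii d}$ then tends to $\infty$ or to $0$, the pair $(B,C)$ tends respectively to
\[
\left(\frac{(1-q^2)\zeta}{1-q^2\zeta},\ \frac{1-\zeta}{1-q^2\zeta}\right)\qquad\text{or}\qquad
\left(\frac{1-q^2}{1-q^2\zeta},\ \frac{q^2(1-\zeta)}{1-q^2\zeta}\right).
\]
Up to rescaling the basis by powers of $q$, these are the entries of the $R$-matrix that defines motivic Segre classes in \cite[Section 2]{KZ2}.

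Move the strings infinitely far apart in the imaginary direction, in this order: those of $\lambda_1,\ldots,\lambda_k$, then $\rho$, then those of $\lambda_{k+1},\ldots,\lambda_n$. All tile weights have finite limits, and $\kappa$ has a nonzero limit. So Theorem \ref{thm:sep} degenerates to a puzzle rule for motivic Segre classes. Rules at that level are due to Knutson and Zinn-Justin \cite{KZ2,KZ3}.

\appendix

\section{Relations of the $R$-matrix}\label{sec:ybe}

We need the classical three-term identity
\begin{multline}\label{eq:three}
[a+r][b+s][a+b][s-r]=[a+b+r][b+s-r][a][s]\\
-[a+b+s][a+r-s][b][r].
\end{multline}
To prove it, note that its three terms are theta functions of order two in $b$ with the same multipliers. The identity holds at the three points $b=0,-a,-s$, and hence for all $b$.

For $\varphi(z,d)=[z+d]/([z][d])$, identity \eqref{eq:three} becomes
\begin{equation}\label{eq:fay}
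\varphi(a,r)\varphi(b,s)=\varphi(a+b,r)\varphi(b,s-r)+\varphi(a+b,s)\varphi(a,r-s).
\end{equation}
We also use $\varphi(z,d)=\varphi(d,z)=-\varphi(-z,-d)$, and the standard formula for the Weierstrass function,
\begin{equation}\label{eq:wp}
\varphi(z,d)\varphi(z,-d)=\wp(z)-\wp(d).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:ybe}]
The first assertion is clear from \eqref{eq:R}. Put $T_i(z)=\varphi(z,h)R_i(z)$ and $\psi(d)=\varphi(h,-d)$. With $d=\Delta_i(c)$, we have
\[
T_i(z)|c\rangle=\varphi(z,d)|c\rangle+\psi(d)|s_ic\rangle,\qquad \psi(d)\psi(-d)=\wp(h)-\wp(d).
\]
In $T_i(-z)T_i(z)|c\rangle$, the coefficient of $|s_ic\rangle$ is $\psi(d)(\varphi(z,d)+\varphi(-z,-d))=0$. By \eqref{eq:wp}, the coefficient of $|c\rangle$ is
\[
\big(\wp(d)-\wp(z)\big)+\big(\wp(h)-\wp(d)\big)=\varphi(z,h)\varphi(-z,h).
\]
Hence $R_i(-z)R_i(z)=1$.

It is enough to prove the braid relation for the $T_i$. Apply both sides to a word with letters $a,b,c$ in positions $i,i+1,i+2$. Put $p=b-a$, $q=c-b$ and $z''=z+z'$. On both sides, the coefficients of $cba$, $bca$ and $cab$ are respectively
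\[
\psi(p)\psi(p+q)\psi(q),\qquad \psi(p)\psi(p+q)\varphi(z,q),\qquad \psi(q)\psi(p+q)\varphi(z',p).
\]
After removing the factors $\psi(p)$ and $\psi(q)$, the required equalities for $bac$ and $acb$ are
\begin{align}
\varphi(z',p)\varphi(z'',q)+\varphi(z'',p+q)\varphi(z,-p)&=\varphi(z,q)\varphi(z',p+q),\label{eq:bac}\\
\varphi(z,q)\varphi(z'',p)+\varphi(z'',p+q)\varphi(z',-q)&=\varphi(z',p)\varphi(z,p+q).\notag
\end{align}
Both are instances of \eqref{eq:fay}.

Finally, the coefficients of $abc$ on the two sides are $F(p,q)$ and $F(q,p)$, where
\[
F(p,q)=\varphi(z,p)\varphi(z',p)\varphi(z'',q)+\psi(p)\psi(-p)\varphi(z'',p+q).
\]
Multiplying \eqref{eq:bac} by $\varphi(z,p)$ and using \eqref{eq:wp}, we obtain
\[
F(p,q)=\varphi(z,p)\varphi(z,q)\varphi(z',p+q)+\big(\wp(h)-\wp(z)\big)\varphi(z'',p+q).
\]
This is symmetric in $p$ and $q$.
\end{proof}

\end{document}
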